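\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,booktabs,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\FO}{\textup{\textsc{fo}}}
\newcommand{\MSO}{\textup{\textsc{mso}}}
\newcommand{\CMSO}{\textup{\textsc{cmso}}}
\newcommand{\Search}{\textup{\textsc{search}}}
\newcommand{\AS}{\mathfrak{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\qr}{\operatorname{qr}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Order-Invariant Logics on Structures of Bounded Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We determine the hereditary classes of finite binary structures on which
  order-invariant monadic second-order logic (MSO) is no more expressive than
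  plain MSO. They are exactly the classes whose totally symmetric members have
  bounded size. On these classes the order can be eliminated with only a linear
  increase in formula size. The main step is to show that a single MSO-formula,
  with two set parameters and without counting or edge-set quantifiers, defines
  a linear order on every finite tournament. It follows that, over any
  signature, MSO can order a class of finite structures as soon as it can choose
  one element from every pair.
\end{abstract}

\section{Introduction}

An \emph{order-invariant} sentence may refer to a linear order on a finite
structure, provided that its truth value is the same for all orders. This
condition is undecidable, so one would like to replace such sentences by
sentences of an ordinary logic, preferably of similar length. For monadic
second-order logic (\MSO), the best possible outcome is that the order can
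simply be removed. We determine when this happens on hereditary classes of
binary structures. Figure~\ref{fig:results} lists the results.

\begin{figure}[t]
  \centering
  \begin{tabular}{lll}
    \toprule
    class of binary structures & \MSO-definable order & order-invariant \MSO\\
    \midrule
    all tournaments & yes, two parameters & $=\MSO$, linear size\\
    bounded symmetry & yes & $=\MSO$, linear size\\
    hereditary, unbounded symmetry & no & $\supsetneq\MSO$\\
    \bottomrule
  \end{tabular}
  \caption{Overview of the results. The size refers to the translation of
    order-invariant sentences into plain \MSO.}
  \label{fig:results}
\end{figure}

The known eliminations of the order mostly rely on decompositions. Eickmeyer,
Elberfeld and Harwath~\cite{EEH} treat structures of bounded tree-depth. There,
order-invariant first-order logic (\FO) collapses to \FO, and order-invariant
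\MSO{} collapses to \FO{} with modulo counting. Order-invariant \MSO{} equals
\MSO{} with modulo counting (\CMSO) on forests~\cite{Courcelle}, on graphs of
bounded tree-width~\cite{BP,EFG}, and on planar graphs~\cite{EFG}, but not in
general~\cite{GR}. Definable decompositions have recently been obtained for
bounded clique-width as well~\cite{Siebertz}. Order-invariant \FO{} is contained
in \MSO{} on graphs of bounded degree or bounded tree-width~\cite{BS}.

The condition that we consider places no bound on width or density. Call a set
of elements \emph{symmetric} if all its permutations are automorphisms of the
substructure that it induces. If a hereditary class has arbitrarily large
symmetric sets, then \MSO{} cannot express parity on it, whereas
order-invariant \MSO{} can. We show that for binary signatures this is the only
obstruction (Theorem~\ref{thm:dichotomy}). In its absence, a linear order is
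\MSO-definable with set parameters, so both \CMSO{} and order-invariant \MSO{}
collapse to \MSO.

The central case is the class of all tournaments (Theorem~\ref{thm:tournaments}).
Blumensath and Courcelle~\cite{BC} studied \MSO-definable orders systematically.
Complete graphs can be ordered using sets of edges, but not using sets of
vertices. Our theorem says that sets of vertices suffice once the edges are
oriented in any way. The closest work on tournaments is that of Geniet and
Thomass\'e~\cite{GT}, who approximate binary search tree orders by
\FO-definable quasi-orders, and that of Geniet, Ghasemi and Kant\'e~\cite{GGK},
who obtain linear decompositions by \FO-transductions when the linear
clique-width is bounded.

There are two limits to these results. By Ramsey's theorem, undirected graphs of
bounded symmetry have bounded size, so the positive results concern asymmetric
relations. Moreover, for signatures of higher arity we obtain only the criterion
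of Corollary~\ref{cor:orientable}. In particular, we do not settle whether
order-invariant \FO{} is contained in \MSO{} on all finite structures.

\paragraph{Proof techniques}
It is natural to sort a tournament by choosing pivots recursively. The
difficulty is that a bounded number of sets must describe the pivots of all
levels of the recursion. We use \emph{maximal} transitive subtournaments as
pivots and mark only their first and last vertices. We arrange that no vertex of
an earlier pivot distinguishes two vertices of a later one. Maximality then
prevents the marks of different pivots from being confused.

The pivots are chosen by a depth-first form of partition refinement
(cf.~\cite{PT}). It is designed so that each step becomes recognisable only
after the preceding step. A least fixed point can therefore recover one branch
of the search from a bounded number of sets, and two vertices are compared by
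comparing their branches. Defining orders through depth-first search trees goes
back to Courcelle~\cite{Courcelle}. Choosing roots recursively and sorting the
remaining parts by their types is also the idea behind the canonical orders
of~\cite{EEH}.

\paragraph{Organisation of this paper}
Section~\ref{sec:background} fixes notation. Tournaments are ordered in
Section~\ref{sec:tournaments}, and the results on order-invariance follow in
Section~\ref{sec:oimso}.

\section{Background}
\label{sec:background}

\paragraph{Logic}
Signatures are finite and relational, and structures are finite and non-empty. A
signature is \emph{binary} if all its symbols have arity at most $2$. A class of
structures is \emph{hereditary} if it is closed under isomorphisms and induced
substructures. The set variables of \MSO{} range over sets of elements only. We
write $\|\phi\|$ for the size and $\qr(\phi)$ for the quantifier rank of $\phi$,
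and refer to~\cite{Libkin} for standard facts.

A sentence over $\sigma^{\leq}:=\sigma\cup\{\leq\}$ is \emph{order-invariant} on
a class $\CC$ of $\sigma$-structures if, for each $\AS\in\CC$, it has the same
truth value in all expansions of $\AS$ by a linear order. A formula
$\omega(x,y;\bar Z)$ \emph{orders} $\CC$ if in each $\AS\in\CC$ there are values
of the set \emph{parameters} $\bar Z$ for which it defines a linear order of the
universe. The class is \emph{\MSO-orderable} if some \MSO-formula orders it.

A set $X$ of elements of $\AS$ is \emph{symmetric} if every permutation of $X$
is an automorphism of the induced substructure $\AS[X]$. A class has
\emph{bounded symmetry} if there is a bound on the size of the symmetric sets in
its members.

\paragraph{Chains}
An \emph{oriented graph} is a set $V$ with an asymmetric binary relation $\to$.
It is a \emph{tournament} if $x\to y$ or $y\to x$ for all distinct $x,y$. A
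\emph{chain} in a tournament is a non-empty set of vertices that contains no
cyclic triangle. The relation $\to$ orders a chain linearly, from its
\emph{source} to its \emph{sink}, and we also regard the chain as this sequence.
A \emph{maximal chain of} a set $K$ is an inclusion-maximal chain among the
subsets of $K$. A vertex $v$ \emph{splits} a set $X$ if $v\notin X$ and
$x\to v\to y$ for some $x,y\in X$.

\begin{lemma}
  \label{lem:chains}
  Let $X$ be a chain in a tournament.
  \begin{enumerate}
  \item[(a)] If $v$ does not split $X$, then $X\cup\{v\}$ is a chain.
  \item[(b)] If $Y$ is a chain that meets $X$ and no vertex of $Y$ splits $X$,
    then $X\cup Y$ is a chain.
  \end{enumerate}
\end{lemma}
\begin{proof}
  If a cyclic triangle has exactly two vertices in $X$, then its third vertex
  splits $X$. This proves (a). It also shows that a cyclic triangle in $X\cup Y$
  has at most one vertex in $X$. Replacing this vertex, if there is one, by a
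  vertex of $X\cap Y$ would give a cyclic triangle in $Y$.
\end{proof}

\paragraph{Classes}
Let $S\subseteq V$ be a set of vertices of a tournament. Call
$x,y\in V\setminus S$ equivalent if no vertex of $S$ splits $\{x,y\}$. The
equivalence classes are the \emph{$S$-classes}. The only $\emptyset$-class is
$V$. If $S'\subseteq S$, then each $S$-class is contained in an $S'$-class. A
chain is \emph{$S$-maximal} if it is a maximal chain of some $S$-class.

Often $S$ is given as a sequence of distinct vertices. We then order the
$S$-classes lexicographically: $K$ is smaller than $K'$ if the first vertex $s$
of $S$ that splits $K\cup K'$ satisfies $s\to x$ for $x\in K$. Concatenation of
sequences is written by juxtaposition.

\section{Ordering tournaments}
\label{sec:tournaments}

This section is devoted to the following theorem.

\begin{theorem}
  \label{thm:tournaments}
  There is an \MSO-formula $\ord(x,y;F,L)$ that orders the class of all
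  tournaments.
\end{theorem}

Fix a tournament $(V,\to)$. The formulae constructed below do not depend on it.
We first describe a search that partitions $V$ into chains and arranges them in
a tree. The parameters $F$ and $L$ will consist of the sources and the sinks of
these chains. We then prove two facts about the tree.
\begin{enumerate}
\item The branch leading to a vertex is the least of all sequences that lead to
  it and obey the rules of the search and the marks $F,L$
  (Lemma~\ref{lem:least}).
\item Each branch can be encoded by four sets (Lemma~\ref{lem:encoding}).
\end{enumerate}

\subsection{The search tree}

Let $S$ be a sequence of distinct vertices and let $S'$ be a prefix of $S$. For
an $S$-class $K$, let $\widehat K$ be the $S'$-class containing it. We call $K$
\emph{fresh} if $K\neq\widehat K$. The other $S$-classes contained in
$\widehat K$ are the \emph{siblings} of $K$. We call $K$ \emph{eligible} for
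$(S',S)$ if at least one of the following holds.
\begin{enumerate}
\item[(E1)] Some vertex of $\widehat K\setminus K$ does not split $K$.
\item[(E2)] Some vertex of $K$ splits a sibling of $K$.
\end{enumerate}
Every eligible class is fresh.

\begin{definition}[successor]
  \label{def:successor}
  Let $K$ be eligible for $(S',S)$. A \emph{successor of $(S',S)$ at $K$} is a
  sequence $N$ obtained as follows. Choose a maximal chain $A$ of $K$.
  \begin{enumerate}
  \item If $A$ is not a maximal chain of $\widehat K$, let $N:=A$. We call $N$
    \emph{single}.
  \item Otherwise, let $K^*$ be the least $SA$-class contained in a sibling of
    $K$ that is split by a vertex of $K$. Choose a maximal chain $B$ of $K^*$
    and let $N:=AB$. We call $N$ \emph{double}.
  \end{enumerate}
\end{definition}

In the second case, every vertex of $\widehat K\setminus K$ splits $A$, by
Lemma~\ref{lem:chains}(a), and hence splits $K$. Thus (E1) fails, (E2) holds,
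and $K^*$ exists. The purpose of the second chain is to ensure the following
property in both cases:
\begin{equation}
  \label{eq:link}
  N\subseteq\widehat K,\text{ and the last chain of $N$ is not a maximal chain
  of }\widehat K.
\end{equation}
For a double successor this holds because the vertices of $A$ lie in
$\widehat K$ and do not split $B$.

\begin{definition}[path]
  A \emph{path} is a sequence $(N_1,\ldots,N_m)$ of \emph{nodes}, with
  $S_i:=N_1\cdots N_i$ and $S_0$ empty, such that $N_1$ is a maximal chain of
  $V$ and, for $1\leq i<m$, the node $N_{i+1}$ is a successor of $(S_{i-1},S_i)$
  at some eligible class. We count $N_1$ as single. The path \emph{leads to}
  each vertex of $N_m$.
\end{definition}

The nodes of a path are pairwise disjoint.

The search keeps a set of \emph{used} vertices, which is initially empty. It
chooses a maximal chain $N_1$ of $V$, declares its vertices used, and calls
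$\Search(\emptyset,N_1)$, where the procedure is as follows.
\begin{quote}
  $\Search(S',S)$: While some class that is eligible for $(S',S)$ contains an
  unused vertex, let $K$ be the least such class. Choose a successor $N$ of
  $(S',S)$ at $K$, declare its vertices used, and call $\Search(S,SN)$.
\end{quote}
We fix one run of the search. The chains that it chooses are called
\emph{blocks}. A block is \emph{older} than another if it is chosen earlier; in
a double node $AB$, the block $A$ is older than $B$. The recursion arranges the
chosen nodes in a tree with root $N_1$. The nodes from the root to any given
node form a path, which we call a \emph{branch}.

At a given moment of the search, we call $S$ \emph{clean} if every $S$-class
that contains an unused vertex consists of unused vertices and is not split by
any used vertex.

\begin{lemma}
  \label{lem:search}
  The search terminates, and the following statements hold.
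  \begin{enumerate}
  \item[(a)] Whenever $\Search(S',S)$ tests its loop condition, $S$ is clean.
  \item[(b)] The blocks partition $V$.
  \item[(c)] No block is split by a vertex of an older block.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Consider first a loop iteration that starts with $S$ clean. Then $K$ consists
  of unused vertices, and no used vertex splits it. If the chosen node is a
  double node $AB$, then all vertices of $\widehat K\setminus K$ split $K$ and
  are therefore unused. So $B$ also lies in an unused $S$-class, which no used
  vertex splits. By definition, no vertex of $A$ splits $B$. Hence such an
  iteration chooses only unused vertices, and its blocks satisfy (c).

  We prove the following claim by induction on $|V\setminus S|$. \emph{If $S'$
  was clean just before the node $S\setminus S'$ was chosen, then $S$ is clean
  at every loop test of $\Search(S',S)$, the call returns, and $S'$ is clean
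  when it returns.}

  At the first test, an $S$-class $K$ with an unused vertex lies in an
  $S'$-class that, before $S\setminus S'$ was chosen, was unused and not split
  by any used vertex. The newly used vertices belong to $S$, so they neither lie
  in $K$ nor split it. Thus $S$ is clean. By induction, every recursive call
  returns with $S$ clean again. Each iteration uses a new vertex, so the loop
  ends.

  Suppose that an unused fresh class $K$ remains at that moment. It is not
  eligible, so every vertex of the non-empty set $\widehat K\setminus K$ splits
  $K$. As $S$ is clean, these vertices are unused. In particular they are not in
  $S$, so $K$ has an unused sibling $K'$. Since (E2) fails for $K$, no vertex of
  $K$ splits $K'$. But then $K'$ satisfies (E1), and the loop would not have
  ended. Therefore every unused $S$-class is an $S'$-class. Since $S$ is clean,
  so is $S'$. This proves the claim.

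  The empty sequence is clean before $N_1$ is chosen. So the claim applies to
  the first call and hence to all calls, which gives (a), (c), and the
  disjointness of the blocks. At the end, the empty sequence is clean again. Its
  only class $V$ contains a used vertex, so all vertices are used.
\end{proof}

By (a), the class $K$ of an iteration is entirely used at the next loop test.
Hence the children of a node are chosen at strictly increasing classes.

\subsection{Recognising blocks and branches}

Let $F$ be the set of sources and $L$ the set of sinks of the blocks. A chain
$Y$ is \emph{marked} if $Y\cap F$ consists exactly of the source of $Y$ and
$Y\cap L$ consists exactly of its sink. Every block is marked. The next lemma
gives the partial converse on which the proof rests.

\begin{lemma}[Recognition Lemma]
  \label{lem:recognition}
  Let $Y$ be a marked $W$-maximal chain, and let $Q$ be the youngest block that
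  meets $Y$. If all vertices of $W$ belong to blocks older than $Q$, then $Y=Q$.
\end{lemma}
\begin{proof}
  By Lemma~\ref{lem:search}(c), no vertex of $W$ or of $Y$ splits $Q$. So $Q$
  lies in the same $W$-class as $Y$, and $Q\cup Y$ is a chain by
  Lemma~\ref{lem:chains}(b). Maximality gives $Q\subseteq Y$. The source of $Q$
  is in $F$ and its sink is in $L$. As $Y$ is marked, they are the source and
  the sink of $Y$. A vertex of $Y\setminus Q$ would lie between them and would
  thus split $Q$.
\end{proof}

\begin{corollary}
  \label{cor:unique}
  If the search chooses a block $Q$ as a maximal chain of a class $K$, then $Q$
  is the only marked maximal chain of $K$. This includes the choice of $N_1$ in
  $V$ and the choice of $B$ in $K^*$.
\end{corollary}
\begin{proof}
  Here $K$ is a $W$-class for a union $W$ of blocks older than $Q$, and $K$
  meets no block older than $Q$. By Lemma~\ref{lem:recognition}, a marked
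  maximal chain $Y$ of $K$ is a block. If $Y\neq Q$, then $Y$ is younger than
  $Q$. By Lemmas~\ref{lem:search}(c) and~\ref{lem:chains}(a), any vertex of
  $Q\subseteq K$ could then be added to $Y$.
\end{proof}

A path is \emph{marked} if the one or two chains that make up each of its nodes
are marked. All branches are marked paths. We say that a path $P$
\emph{precedes} a path $P'$ if their vertex sequences begin with $Wv$ and $Wv'$,
respectively, and the $W$-class of $v$ is smaller than that of $v'$. Then $W$ is
the longest common prefix of the two sequences, so the relation is asymmetric.
Let $P_x$ denote the branch that leads to the vertex $x$.

\begin{lemma}
  \label{lem:least}
  The branch $P_x$ precedes every other marked path that leads to $x$.
\end{lemma}
\begin{proof}
  Let $P_x=(N_1,\ldots,N_m)$, and let $P'=(N'_1,\ldots,N'_n)$ be another marked
  path leading to $x$. Write $S_j$ and $S'_j$ for their prefixes. By
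  Corollary~\ref{cor:unique}, $N_1=N'_1$. In both paths $x$ occurs only in the
  last node, so neither path is an initial segment of the other. Let $i\geq1$ be
  least with $N_{i+1}\neq N'_{i+1}$. These nodes are successors of
  $(S_{i-1},S_i)$ at eligible classes $K$ and $K'$, respectively.

  If $K=K'$, then the two nodes have the same first chain, by
  Corollary~\ref{cor:unique}. This chain determines whether the node is double
  and, if so, determines $K^*$. Applying the corollary again gives
  $N_{i+1}=N'_{i+1}$. Hence $K\neq K'$, and it remains to rule out that $K'$ is
  smaller than $K$.

  Suppose that it is. Let $U$ be the set of vertices used just before $N_{i+1}$
  was chosen. Then $S_i\cup K'\subseteq U$ and $x\notin U$. Call the
  $S_i$-classes that are disjoint from $U$ \emph{idle}. By
  Lemma~\ref{lem:search}(a), the idle classes cover $V\setminus U$, and no
  vertex of $U$ splits any of them. Consequently, whenever
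  $S_i\subseteq W\subseteq U$, every idle class is a $W$-class and all other
  $W$-classes are contained in $U$.

  We show by induction that $N'_j\subseteq U$ for $i<j\leq n$. Assume that
  $S'_{j-1}\subseteq U$, and let $K'_j$ be the $S'_{j-1}$-class at which $N'_j$
  is a successor. If $j=i+1$, then $K'_j=K'\subseteq U$. If $j>i+1$, then the
  idle classes are both $S'_{j-2}$-classes and $S'_{j-1}$-classes, so they are
  not fresh. Again $K'_j\subseteq U$. Thus the first chain of $N'_j$ lies in
  $U$. A second chain lies in an $S'_{j-1}$-class that is split by a vertex of
  $K'_j\subseteq U$. This class is not idle, so it lies in $U$ as well.

  We obtain $x\in N'_n\subseteq U$, a contradiction.
\end{proof}

\subsection{Encoding a branch by sets}

To use Lemma~\ref{lem:least} in a formula, we have to quantify over branches,
including the order of their nodes.

\begin{lemma}
  \label{lem:encoding}
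  There is an \MSO-formula $\rho(u,v;F,L,X_0,X_1,X_2,X_3)$ with the following
  property. Let $(N_1,\ldots,N_m)$ be a branch. Let $X_0$ be the union of its
  single nodes, let $X_1$ and $X_2$ be the unions of the first and of the second
  blocks of its double nodes, and let $X_3$ be the union of its nodes with even
  index. Then $\rho$ defines the relation $\bigcup_{i\leq j}N_i\times N_j$.
\end{lemma}
\begin{proof}
  We say that a set $U$ \emph{enables} a set $N$ if, for some $W\subseteq U$,
  one of the following holds.
  \begin{enumerate}
  \item[(R1)] $N\subseteq X_0$ is a marked $W$-maximal chain.
  \item[(R2)] $N=A\cup B$, where
    \begin{itemize}
    \item $A\subseteq X_1$ is a marked $W$-maximal chain,
    \item $B\subseteq X_2$ is a marked $(W\cup A)$-maximal chain,
    \item every vertex of $B$ splits $A$,
    \item $A$ and $B$ lie in different $W$-classes, and
    \item $N$ is contained in $X_3$ or disjoint from $X_3$.
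    \end{itemize}
  \end{enumerate}
  This relation is \MSO-definable and monotone in $U$. For $0\leq i<m$, the set
  $S_i$ enables $N_{i+1}$, with $W=S_i$. This follows from
  Definition~\ref{def:successor} and the remark after it.

  Let $Q_j$ be the last block of $N_j$. By~\eqref{eq:link},
  \begin{equation}
    \label{eq:early}
    \text{if $j\geq2$ and $W\subseteq S_{j-2}$, then $N_j$ lies in one
    $W$-class and $Q_j$ is not $W$-maximal.}
  \end{equation}

  \emph{Claim. If $0\leq i<m$ and $S_i$ enables a set $N\not\subseteq S_i$, then
  $Q_{i+1}\subseteq N$.}

  Let $W\subseteq S_i$ be a witness. Note that $N\subseteq S_m$, and that the
  blocks of a branch occur in it from oldest to youngest.

  Suppose that (R1) applies. The youngest block that meets $N$ is younger than
  all blocks in $S_i$. By Lemma~\ref{lem:recognition}, $N$ is this block. So
  $N=Q_j$ for some $j>i$, and \eqref{eq:early} gives $j=i+1$.

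  Suppose that (R2) applies and $A\subseteq S_i$. Then $W\cup A\subseteq S_i$
  and $B\not\subseteq S_i$. The same argument, applied to $B$ and $W\cup A$,
  gives $B=Q_{i+1}$.

  Finally, suppose that (R2) applies and $A\not\subseteq S_i$. By
  Lemma~\ref{lem:recognition}, $A$ is the first block of a double node $N_j$
  with $j>i$. All vertices of $B$ split $A$, so by Lemma~\ref{lem:search}(c)
  they belong to blocks younger than $A$. We can therefore apply
  Lemma~\ref{lem:recognition} to $B$ and $W\cup A$, which gives $B=Q_k$ for some
  $k\geq j$. As $W\cup A\subseteq S_j$, statement~\eqref{eq:early} implies
  $k\leq j+1$. The last condition of (R2) says that $k$ and $j$ have the same
  parity. Hence $k=j$ and $N=N_j$. Since $N$ does not lie in one $W$-class and
  $W\subseteq S_i$, statement~\eqref{eq:early} gives $j=i+1$. This proves the
  claim.

  For a vertex $z$, call $U$ \emph{$z$-closed} if it contains every set $N$ with
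  $z\notin N$ that it enables. Let $\cl(z)$ be the intersection of all
  $z$-closed sets. Membership in $\cl(z)$ is \MSO-definable. Let
  $z\in Q_{i+1}$. By the claim, $S_i$ is $z$-closed. By monotonicity, every
  $z$-closed set contains $N_1,\ldots,N_i$, one after the other. Hence
  $\cl(z)=S_i$.

  As $X_0\cup X_2=Q_1\cup\dots\cup Q_m$, the sets $\cl(z)$ with
  $z\in X_0\cup X_2$ are exactly $S_0,\ldots,S_{m-1}$. We let $\rho$ state that
  $u,v\in X_0\cup X_1\cup X_2$ and that each of these sets that contains $v$
  also contains $u$.
\end{proof}

We can now define the order.

\begin{proof}[Proof of Theorem~\ref{thm:tournaments}]
  Say that a tuple $\bar X$ of four sets \emph{codes} a path $(N_1,\ldots,N_m)$
  if $\bar X$ is obtained from the path as in Lemma~\ref{lem:encoding} and
  $\rho$, with parameters $F,L,\bar X$, defines
  $\bigcup_{i\leq j}N_i\times N_j$. A tuple codes at most one path. By
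  Lemma~\ref{lem:encoding}, every branch has a code.

  An \MSO-formula can state that $\bar X$ codes a marked path. It says that
  $X_0,X_1,X_2$ are disjoint, that $\rho$ is a linear preorder on their
  non-empty union, and that $X_3$ is the union of every second equivalence
  class. It says that each equivalence class is either a marked chain in $X_0$,
  or the union of a marked chain in $X_1$ and one in $X_2$. The vertex sequence
  is then definable: sort by $\rho$, next put $X_1$ before $X_2$, and finally
  sort by $\to$. From any vertex of $N_{i+1}$ we can now define $N_{i+1}$,
  $S_i$, $S_{i-1}$, the classes occurring in Definition~\ref{def:successor}, and
  their lexicographic orders. So the formula can say that $N_1$ is a maximal
  chain of $V$ and that each further node is a successor at an eligible class.
  Likewise, \MSO{} can say that one coded path precedes another, by quantifying
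  over the first vertices $v,v'$ at which they differ.

  By Lemma~\ref{lem:least}, $P_x$ is the unique coded marked path that leads to
  $x$ and is not preceded by any coded marked path leading to $x$. Thus ``$\bar
  X$ codes $P_x$'' is \MSO-definable from $F$ and $L$. Let $\ord(x,y;F,L)$ state
  that
  \begin{center}
    $x=y$, or $x$ occurs before $y$ in the vertex sequence of $P_y$, or $P_x$
    precedes $P_y$.
  \end{center}
  The search is depth-first and chooses the children of each node at increasing
  classes. So this relation lists the blocks from oldest to youngest, each from
  source to sink. By Lemma~\ref{lem:search}(b), it is a linear order of $V$.
\end{proof}

\section{Order-invariant monadic second-order logic}
\label{sec:oimso}

We now prove the characterisation announced in the introduction.

\begin{theorem}
  \label{thm:dichotomy}
  Let $\sigma$ be a binary signature and let $\CC$ be a hereditary class of
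  $\sigma$-structures. The following statements are equivalent.
  \begin{enumerate}
  \item[(1)] $\CC$ has bounded symmetry.
  \item[(2)] $\CC$ is \MSO-orderable.
  \item[(3)] Every $\MSO[\sigma^{\leq}]$-sentence $\phi$ that is order-invariant
    on $\CC$ is equivalent on $\CC$ to an $\MSO[\sigma]$-sentence $\psi$.
  \item[(4)] Every $\CMSO[\sigma]$-sentence is equivalent on $\CC$ to an
    $\MSO[\sigma]$-sentence.
  \item[(5)] Having an even number of elements is \MSO-definable on $\CC$.
  \end{enumerate}
  If they hold, then $\psi$ in (3) can be computed from $\phi$ so that
  $\|\psi\|\leq c\cdot\|\phi\|$ and $\qr(\psi)\leq\qr(\phi)+c$. The constant $c$
  depends only on $\sigma$ and on the bound in (1).
\end{theorem}

The sentences $\phi$ in (3) need not form a decidable set, even for tournaments.
Given an \FO-sentence $\chi$ about graphs, let $\phi$ say that there are at
least three vertices, that there is an edge from the least vertex to the second
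least, and that $\chi$ holds in the graph on the other vertices in which $u<v$
are adjacent iff $v\to u$. Exchanging the first two vertices in the order turns
any model of $\phi$ into a non-model. So $\phi$ is order-invariant on
tournaments iff $\chi$ has no finite model, which is undecidable by
Trakhtenbrot's theorem.

\subsection{From orientations to orders}

A set of vertices of an oriented graph is \emph{independent} if there is no edge
between any two of them.

\begin{lemma}
  \label{lem:independent}
  For each $k\geq1$ there is an \MSO-formula
  $\ord_k(x,y;F,L,M_2,\ldots,M_k)$ that orders the class of oriented graphs
  whose independent sets have size at most $k$.
\end{lemma}
\begin{proof}
  For $k=1$ this is Theorem~\ref{thm:tournaments}. Let $k>1$, and let $M_k$ be
  an inclusion-maximal set that induces a tournament. Order $M_k$ by the
  relativisation of $\ord$ to $M_k$.

  To each vertex $v\notin M_k$ assign the word that records, for each $m\in M_k$
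  in this order, whether $v\to m$, or $m\to v$, or neither. Group the vertices
  with the same word into \emph{parts}. The partition into parts and the
  lexicographic order of the parts are definable. By the maximality of $M_k$,
  each part has a vertex of $M_k$ that is adjacent to none of its members. So
  the independent sets within a part have size at most $k-1$.

  We put $M_k$ first, then the parts in lexicographic order, and order each part
  by the relativisation of $\ord_{k-1}$ to it. A relativised formula depends
  only on the restrictions of its parameters to the set in question. As $M_k$
  and the parts are disjoint, we can take the unions of their parameters.
\end{proof}

Substituting a formula for the edge relation gives a criterion that requires
neither a binary signature nor a hereditary class.

\begin{corollary}
  \label{cor:orientable}
  A class $\CC$ of structures over an arbitrary signature is \MSO-orderable iff
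  there are a number $k$ and an \MSO-formula $\eta(x,y;\bar Z)$ that, with
  suitable parameters, defines on the universe of each member of $\CC$ an
  oriented graph whose independent sets have size at most $k$.
\end{corollary}

For $k=1$, the corollary says that a definable choice of one element from every
pair yields a definable linear order.

\subsection{Eliminating the order}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
  (1)$\Rightarrow$(2). Let $s\geq1$ bound the size of symmetric sets. For
  distinct elements $x,y$, let $\alpha(x,y)$ be the atomic type of $(x,y)$, that
  is, the set of atomic formulae in two variables that the pair satisfies. Fix
  an order on the finitely many atomic types, and put $x\to y$ iff $\alpha(x,y)$
  is smaller than $\alpha(y,x)$. This is an oriented graph defined by a
  quantifier-free formula.

  On an independent set, $\alpha$ is a colouring of the unordered pairs. A
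  monochromatic subset with at least two elements is symmetric, because $\sigma$
  is binary. So there is no monochromatic subset of size $s+1$. By Ramsey's
  theorem, the size of independent sets is bounded in terms of $\sigma$ and $s$.
  Corollary~\ref{cor:orientable} now gives a formula $\omega(x,y;\bar Z)$ that
  orders $\CC$ and depends only on $\sigma$ and $s$.

  (2)$\Rightarrow$(3). Let $\omega(x,y;\bar Z)$ order $\CC$, and let
  $\lambda(\bar Z)$ state that $\omega$ defines a linear order. Obtain
  $\phi^\omega(\bar Z)$ from $\phi$ by replacing each atom $x\leq y$ with
  $\omega(x,y;\bar Z)$, renaming variables where necessary. Put
  \[
    \psi\ :=\ \exists\bar Z\,\big(\lambda(\bar Z)\land\phi^\omega(\bar Z)\big).
  \]
  In each $\AS\in\CC$ some parameters satisfy $\lambda$. By order-invariance,
  all such parameters give $\phi^\omega$ the truth value of $\phi$ in $\AS$. The
  bounds on $\|\psi\|$ and $\qr(\psi)$ hold because $\omega$ is fixed.

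  (3)$\Rightarrow$(4). Given a linear order, \MSO{} can count the elements of a
  set modulo $p$ by colouring them periodically. So every \CMSO-sentence is
  equivalent to an order-invariant \MSO-sentence.

  (4)$\Rightarrow$(5). Even cardinality is \CMSO-definable.

  (5)$\Rightarrow$(1). Suppose that $\CC$ has unbounded symmetry. In a symmetric
  set, all pairs of distinct elements have the same atomic type, and some type
  $\alpha$ occurs for arbitrarily large symmetric sets. Since $\CC$ is
  hereditary, it contains for each $n\geq2$ the $n$-element structure in which
  all such pairs have type $\alpha$. The relations of these structures are
  definable from equality by quantifier-free formulae that do not depend on $n$.
  So (5) would give an \MSO-definition of even cardinality over the empty
  signature. No such definition exists (see \cite[Chapter~7]{Libkin}).
\end{proof}

Heredity was used only for the last implication. Statements (2)--(5) therefore
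hold on every class of binary structures of bounded symmetry. In particular,
order-invariant \FO{} is contained in \MSO{} on every such class.

\section{Conclusion}

On hereditary classes of binary structures, an order adds expressive power to
\MSO{} exactly if there are arbitrarily large symmetric sets. Otherwise it can
be removed at linear cost, because \MSO{} can turn any tournament into a linear
order.

Does Theorem~\ref{thm:dichotomy} hold for signatures of higher arity? Our search
uses the fact that a finished part of the tournament, once it splits none of the
remaining classes, never splits one later. With a ternary relation, a finished
vertex and a later pivot may split a class together.

It also remains open whether order-invariant \FO{} is contained in \MSO{} on all
finite graphs. On bounded tree-depth, parts that cannot be ordered are handled
by counting their types up to a threshold~\cite{EEH}. Combining this with our
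search would require a definable way to separate such parts from those that can
be ordered.

\begin{thebibliography}{99}

\bibitem{BS}
M.~Benedikt and L.~Segoufin.
Towards a characterization of order-invariant queries over tame graphs.
\emph{Journal of Symbolic Logic}, 74(1):168--186, 2009.

\bibitem{BC}
A.~Blumensath and B.~Courcelle.
Monadic second-order definable graph orderings.
\emph{Logical Methods in Computer Science}, 10(1:2):1--36, 2014.

\bibitem{BP}
M.~Boja\'nczyk and M.~Pilipczuk.
Definability equals recognizability for graphs of bounded treewidth.
In \emph{Proc.\ LICS 2016}.

\bibitem{Courcelle}
B.~Courcelle.
The monadic second-order logic of graphs X: linear orderings.
\emph{Theoretical Computer Science}, 160:87--143, 1996.

\bibitem{EEH}
K.~Eickmeyer, M.~Elberfeld, and F.~Harwath.
Succinctness of order-invariant logics on depth-bounded structures.
arXiv preprint, March 2016.

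\bibitem{EFG}
M.~Elberfeld, M.~Frickenschmidt, and M.~Grohe.
Order invariance on decomposable structures.
In \emph{Proc.\ LICS 2016}. arXiv:1606.06557.

\bibitem{GR}
T.~Ganzow and S.~Rubin.
Order-invariant MSO is stronger than counting MSO in the finite.
In \emph{Proc.\ STACS 2008}. arXiv:0706.3723.

\bibitem{GGK}
C.~Geniet, F.~Ghasemi, and M.~M.~Kant\'e.
Transducing linear decompositions of tournaments.
arXiv:2601.02999, 2026.

\bibitem{GT}
C.~Geniet and S.~Thomass\'e.
First order logic and twin-width in tournaments and dense oriented graphs.
arXiv:2207.07683, 2022.

\bibitem{Libkin}
L.~Libkin.
\emph{Elements of Finite Model Theory}.
Springer, 2004.

\bibitem{PT}
R.~Paige and R.~E.~Tarjan.
Three partition refinement algorithms.
\emph{SIAM Journal on Computing}, 16(6):973--989, 1987.

\bibitem{Siebertz}
S.~Siebertz.
Definable decompositions for graphs of bounded cliquewidth.
arXiv:2611.36387, 2026.

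\end{thebibliography}

\end{document}
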